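# The Exact Price of Risk Aversion in Truthful Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Myerson's auction earns the optimal revenue OPT only on average. We determine how much of it a risk-averse seller can secure. For independent regular bidders, any downward-closed constraint and any target $B$, we construct a truthful mechanism with

$$\mathbb E\min(\mathrm{Rev},B)\ \ge\ \frac{B\cdot \mathrm{OPT}}{B+\mathrm{OPT}}.$$

This bound is tight for every $B$. The mechanism is deterministic for matroids, including multi-unit auctions, and sells lotteries in general. It yields the exact worst-case price of risk aversion for every concave utility. It also yields one mechanism that is a $1/2$-approximation for all concave utilities at once, which is best possible.

We also address two questions of Sundararajan and Yan. We find the optimal matroid auction under constant absolute risk aversion, among mechanisms in which a winner cannot affect the outcome while remaining a winner. We disprove their risk-averse Bulow–Klemperer conjecture and prove a corrected version.

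## 1. Introduction

### 1.1 Model

A *market* has $n$ bidders and a downward-closed family $\mathcal F$ of sets that can be served together. All singletons are feasible. Examples include multi-unit auctions, other matroids, knapsack constraints, and combinatorial auctions with known single-minded bidders.

Values are independent. The value $v_i$ has distribution $F_i$, with a positive continuous density $f_i$ on $I_i=[l_i,h_i)$, where $0\le l_i<h_i\le\infty$. Bids lie in $I_i$.

We assume *regularity*: the virtual value $\varphi_i(v)=v-(1-F_i(v))/f_i(v)$ is nondecreasing, and $r(1-F_i(r))\to0$ as $r\to h_i$. Then

$$\mathbb E[\varphi_i(v_i)\mathbf 1\{v_i\ge r\}]=r\Pr[v_i\ge r]\qquad(r\in I_i).\tag{1}$$

By Myerson [11], the optimal expected revenue is $\mathrm{OPT}=\mathbb E\max_{S\in\mathcal F}\sum_{i\in S}\varphi_i(v_i)$.

A *lottery mechanism* maps bids to a distribution on $\mathcal F$, with service probabilities $x_i$, and to payments $p_i\ge0$. For all bids of the others, truthful bidding must maximize $v_ix_i-p_i$ and make it nonnegative. This is the usual definition of a randomized dominant-strategy mechanism (see, e.g., [7]). Note that a bidder pays for her lottery ticket whether or not it wins.

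A mechanism is *deterministic* if $x_i\in\{0,1\}$ always. Then only winners pay, and never more than their bids. This is the model of [12].

Write $\mathrm{Rev}=\sum_ip_i$. A *utility* is a continuous, concave, nondecreasing function $u$ on $[0,\infty)$ with $u(0)=0$. By Jensen's inequality, $\mathbb E u(\mathrm{Rev})\le u(\mathrm{OPT})$ for every mechanism.

### 1.2 Best previous results

Sundararajan and Yan [12] asked for one mechanism that is approximately optimal for all utilities. For regular bidders they obtained the ratio $1/2$ with unlimited supply. With $k$ units and i.i.d. bidders they obtained $1/8$. They showed that $1/2$ cannot be beaten even for one bidder. (We quote the conference version.) They left open:

1. finding better mechanisms, and handling more combinatorial settings;
2. characterizing the optimal multi-unit mechanism for a known utility, for instance under constant absolute risk aversion (CARA);
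3. their conjecture that VCG with $k$ extra bidders is at least as good as the optimal $k$-unit mechanism for every utility, which they proved up to a factor of 4.

Bhalgat, Chakraborty and Khanna [2] gave a $(1-1/e-\varepsilon)$-approximation to the best deterministic multi-unit mechanism. It allows irregular distributions but must know $u$. Eső and Futó [6] and Bojko et al. [3] remove the seller's risk entirely, using Bayesian incentives and giving up ex post individual rationality.

I know of no earlier constant guarantee for general downward-closed markets.

### 1.3 New results

**Theorem 1 (main theorem).** Fix a market and $B>0$, and let $U=B\cdot\mathrm{OPT}/(B+\mathrm{OPT})$.

- **(a)** If $\mathcal F$ is a matroid, some deterministic mechanism has $\mathbb E\min(\mathrm{Rev},B)\ge U$.
- **(b)** For every $\mathcal F$, some lottery mechanism has $\mathrm{Rev}\le B$ always and $\mathbb E\,\mathrm{Rev}\ge U$.
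- **(c)** For every $\mathcal F$, some deterministic mechanism has $\mathbb E\min(\mathrm{Rev},B)\ge(1-1/e)U$.

The mechanism in (a) is simple: *run Myerson's auction on bids capped at $B$, and let any loser buy out the whole market for $B$.*

Every utility satisfies

$$u(y)\ge u(B)\min(y,B)/B.\tag{2}$$

Taking $B=\mathrm{OPT}$ therefore answers the first question.

**Corollary 2.** In every market, one mechanism achieves $\mathbb E u(\mathrm{Rev})\ge u(\mathrm{OPT})/2$ for all utilities simultaneously. For matroids it is deterministic. In every market, a deterministic mechanism achieves the ratio $(1-1/e)/2>0.316$.

More generally, we obtain the exact worst case for each utility. Let $V_R$ satisfy $\Pr[V_R\ge r]=R/(R+r)$. This is the limiting "left-triangle" distribution of [12]. For a sub-probability measure $\mu$ on prices in $(0,\infty)$, put $\pi_\mu(y)=\int r\mathbf 1\{r\le y\}\,\mu(dr)$. Define

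$$D_u(R)=\sup_{B>0}\frac{R\,u(B)}{R+B},\qquad L_u(R)=\sup_\mu\ \mathbb E\,u(\pi_\mu(V_R)).$$

These are the best utilities obtainable from the single bidder $V_R$, using a posted price and a lottery menu respectively.

**Theorem 3 (no market is riskier than one bidder).** Fix a utility $u$ and $R>0$.

- Over matroid markets with $\mathrm{OPT}=R$, the infimum of the optimal expected utility of deterministic mechanisms is $D_u(R)$.
- Over all markets with $\mathrm{OPT}=R$, the infimum of the optimal expected utility of lottery mechanisms is $L_u(R)$.

For $u=\min(\cdot,B)$, both equal $BR/(B+R)$. So Theorem 1(a), Theorem 1(b) and the ratio $1/2$ are tight.

The same mechanisms protect against errors in the prior.

**Corollary 4.** For every market and $\delta\in(0,1)$, one mechanism earns expected revenue at least $(1-\sqrt\delta)^2\,\mathrm{OPT}$ under every distribution on $\prod_iI_i$ within total variation distance $\delta$ of the prior, however correlated. For matroids it is deterministic. The factor is best possible.

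Earlier total variation bounds lose an additive term proportional to the range of the revenue [9]. A $1-O(\sqrt\delta)$ bound was known for a related single-item problem with product distributions and Kolmogorov distance [7].

For the other two questions, call a deterministic mechanism *winner-nonbossy* if a winner who changes her bid and still wins changes neither the winner set nor any payment. The class contains all adaptive sequential posted prices, all ascending clock auctions, and the VCG and Myerson auctions on matroids.

**Theorem 5 (CARA sellers).** Let $u(y)=1-e^{-\alpha y}$ with $\alpha>0$. The function

$$\varphi_i^\alpha(v)=v-\frac1\alpha\log\Bigl(1+\alpha\,\frac{1-F_i(v)}{f_i(v)}\Bigr)$$

is nondecreasing. In a matroid market, maximizing $\sum_{i\in S}\varphi_i^\alpha(v_i)$ and charging threshold prices is optimal among winner-nonbossy mechanisms.

**Theorem 6 (Bulow–Klemperer).** Consider $k$ units and i.i.d. regular bidders.

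- **(a)** Suppose $u'$ is completely monotone. Then VCG with $n+k$ bidders is at least as good as every winner-nonbossy mechanism with $n$ bidders. This covers CARA, $\log(1+y)$, and $y^\beta$ for $0<\beta\le1$.
- **(b)** The unrestricted conjecture is false. For every odd $k\ge5$ there are a regular distribution and $c>0$ with the following property. For all large $n$, some CARA seller strictly prefers a deterministic mechanism with $n$ bidders to VCG with $\lfloor(1+c)n\rfloor$ bidders.

For risk-neutral sellers, $k$ extra bidders suffice [5]. By (b), no number depending only on $k$ suffices for risk-averse sellers. Together, (a) and (b) show that the restriction in Theorem 5 cannot be dropped.

Finally, the price of risk aversion vanishes when every bidder is small.

**Theorem 7.** If all values are at most $\varepsilon\,\mathrm{OPT}$, then one lottery mechanism has $\mathbb Eu(\mathrm{Rev})\ge(1-2\varepsilon^{1/3})\,u(\mathrm{OPT})$ for all utilities.

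We use the Efron–Stein inequality in the following form [4, Chapter 3]. If $Z$ is a bounded function of independent variables, and $Z^{(i)}$ does not depend on the $i$th variable, then

$$\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z^{(i)})^2.$$

## 2. Proof of Theorem 1

### 2.1 Maximum-weight sets

Given nondecreasing weights $w_i(v_i)\ge0$, let $S(v)$ be a feasible set of maximum weight. Break ties by minimizing $\sum_{i\in S}2^i$.

**Lemma 8.**

1. Every member of $S(v)$ has positive weight.
2. For fixed $v_{-i}$, the set $J_i=\{v_i:i\in S(v)\}$ is an upper interval of $I_i$, possibly empty, and $S(v)$ is constant on it.
3. Suppose $\mathcal F$ is a matroid. For fixed $S$ and $v_{-S}$, the set $\{v_S:S(v)=S\}$ is a product of upper intervals. Hence the intervals $J_i$, $i\in S$, are the same at all its points.

*Proof.* Part 1 follows from downward closure and the tie-breaking rule.

For part 2, raising the weight of a member of $S(v)$ raises the weight of all sets containing her equally and changes no other set's weight.

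For part 3, the tie-breaking rule is an infinitesimal additive perturbation of the weights. In a matroid, a feasible set is optimal exactly when no single insertion, deletion or exchange improves it. Each such condition involves at most one member of $S$, so together they define a product set. Its factors are upper intervals by part 2. ∎

### 2.2 The buyout mechanism

Rescale so that $B=1$. Call bidder $i$ *high* if $v_i\ge1$, and let $q_i=\Pr[v_i\ge1]$. If some $q_i=1$, sell to that bidder at price 1 and we are done. So assume all $q_i<1$.

Define numbers in $[0,1]$ by

$$w_i=\varphi_i(\min(v_i,1))^+,\qquad \psi_i=\begin{cases}1&\text{if $i$ is high},\\ w_i&\text{otherwise}.\end{cases}$$

The mechanism has three steps.

1. Compute $S=S(v)$ for the weights $w_i$.
2. **Buyout.** If some high bidder lies outside $S$, serve only the lowest-indexed such bidder, at price 1.
3. Otherwise make an offer to each $i\in S$. In part (a) the offer is the threshold price $t_i=\inf J_i$. In part (b) it is the lottery menu of Lemma 9 below, which is a mixture of prices that are all at least $t_i$.

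Buyout options are a familiar tool for risk-averse sellers of one item [10]. Here it matters that only losers can exercise the option.

**Truthfulness.** Fix $v_{-i}$. All high bids give $i$ the same weight, and no bid gives her more.

If $J_i$ is empty, she can win only by a buyout, and all high bids give the same outcome. So she faces a price of 1 or $\infty$.

If $J_i$ is nonempty, it contains all her high bids. So $t_i\le1$ and she never buys out. On $J_i$ the set $S$ is constant, so she cannot affect whether a buyout occurs. Thus she either gets nothing at every bid, or faces an offer determined by $v_{-i}$. In each case the mechanism is truthful and individually rational.

**An identity.** Suppose $J_i$ is nonempty. By Lemma 8(1), $\psi_i=\varphi_i$ on the part of $J_i$ below 1. By (1), $\psi_i$ and $\varphi_i$ have the same integral $q_i$ over the high values. Therefore

$$\mathbb E[\psi_i\mathbf 1\{v_i\ge r\}]=r\Pr[v_i\ge r]\qquad(r\in[t_i,1]\cap I_i).\tag{3}$$

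In particular, $t_i=\mathbb E[\psi_i\mid v_i\in J_i]>0$.

Let $N$ be the event that no buyout occurs, and put

$$z_i=\sum_{j\in S\setminus\{i\}}\psi_j,\qquad G=\sum_{i\in S}\frac{\psi_i}{1+z_i}.$$

Parts (a) and (b) follow from two inequalities:

$$\mathbb E(1-\mathrm{Rev})^+\ \le\ \mathbb E[(1-G)\mathbf 1_N]\ \le\ \frac1{1+\mathrm{OPT}}.\tag{4}$$

### 2.3 The first inequality for matroids

Condition on $S$ and $v_{-S}$. These determine whether there is a buyout. If there is, the revenue is 1.

Otherwise, by Lemma 8(3), the winners' values are independent, each conditioned on a fixed interval $J_i$. So by (3),

$$\mathrm{Rev}=\sum_{i\in S}t_i=\mathbb E\Bigl[\sum_{i\in S}\psi_i\ \Big|\ S,v_{-S}\Bigr].$$

Since $1+z_i\ge\max(1,\sum_{j\in S}\psi_j)$, we have $G\le\min(1,\sum_{j\in S}\psi_j)$. Hence $\min(1,\mathrm{Rev})\ge\mathbb E[G\mid S,v_{-S}]$, as required.

### 2.4 The first inequality in general

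Outside matroids, one winner's bid can change the other winners' thresholds, and the preceding argument fails. Instead, we give each winner a share of the target and keep her payment below that share.

**Lemma 9.** Fix $v_{-i}$ with $J_i$ nonempty, and let $z\ge0$. There is a truthful menu $(x,p)$, which is zero outside $J_i$, such that

$$p\le\frac{\psi_i}{\psi_i+z}\ \text{ on }J_i,\qquad \mathbb E\,p\ \ge\ \frac{\mathbb E[\psi_i\mathbf 1_{J_i}]}{1+z}.$$

*Proof.* Drop the index $i$. On $J$, the function $s=\psi/(\psi+z)$ is nondecreasing, right-continuous, and constant on high values. So there is a measure $\sigma$ on $[t,1]\cap I$ with $\sigma([t,y])=s(y)$ for $y\in J$.

Let $\mu$ be the lowest unit of mass of the measure $\sigma(dr)/r$, splitting an atom if necessary. If the total mass is less than 1, take all of it. For $y\in J$ put

$$x(y)=\mu([t,y]),\qquad p(y)=\int_{[t,y]}r\,\mu(dr).$$

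This is an average of posted prices, so it is truthful and individually rational. By construction $p\le s$, with equality wherever $x<1$. Also $p\le x$, because all prices are at most 1.

Wherever $x<1$, it follows that

$$\psi(1-x)\le\psi(1-s)=zs=zp.$$

The bound $\psi(1-x)\le zp$ is trivial where $x=1$.

Integrating (3) against $\mu$ gives $\mathbb E\,p=\mathbb E[\psi x]$. Hence

$$\mathbb E[\psi\mathbf 1_J]=\mathbb E[\psi x]+\mathbb E[\psi(1-x)\mathbf 1_J]\le(1+z)\,\mathbb E\,p.\qquad∎$$

In step 3, offer bidder $i$ this menu with $z=z_i$. This is legitimate because $z_i$ is constant on $J_i$. The outcome is feasible because only members of $S$ can be served.

The shares $\psi_i/(\psi_i+z_i)$ sum to at most 1, so $\mathrm{Rev}\le1$ always. Integrating Lemma 9 over those $v_{-i}$ for which step 3 is reached on $J_i$, and summing over $i$, gives $\mathbb E[\mathrm{Rev}\,\mathbf 1_N]\ge\mathbb E[G\mathbf 1_N]$. Outside $N$ the revenue is 1. This proves the first inequality in (4).

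### 2.5 The second inequality

Capping the bids discards some virtual value. We add it back as a bonus for each high bidder.

For $q_i>0$, let $a_i=\varphi_i(1)^+$. Let $H$ be the set of bidders with $q_i>0$ and $a_i=0$. They always have weight zero, so they never belong to $S$ or affect it. Put

$$b_i=\begin{cases}1/(1-q_i)&i\in H,\\ 1-a_i&i\notin H,\end{cases}\qquad c_i=w_i\mathbf 1\{i\in S\}+b_i\mathbf 1\{i\text{ high}\},\qquad Z=\sum_ic_i.$$

When $q_i=0$, all terms involving $\mathbf 1\{i\text{ high}\}$ are omitted.

For $i\notin H$ we have $0\le c_i\le1$. On the event $N$ every high bidder is in $S$, so

$$c_i=\psi_i\mathbf 1\{i\in S\}\quad\text{for all $i$, on }N.\tag{5}$$

**Step 1: $\mathbb EZ\ge\mathrm{OPT}$.** We have

$$\varphi_i^+=w_i+(\varphi_i^+-a_i)\mathbf 1\{i\text{ high}\},$$

and the last term is nonnegative. Since $S$ has maximum $w$-weight, it suffices to show that this term has expectation at most $b_iq_i$.

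For $i\notin H$, its expectation is $q_i(1-a_i)$ by (1).

For $i\in H$, we use the concavity argument of [12]. The revenue curve $R_i(q)=qF_i^{-1}(1-q)$ is concave and nonnegative, and $R_i(q_i)=q_i$. By (1), the expectation in question is $\max_{q\le q_i}R_i(q)$. For $q\le q_i$, concavity gives

$$q_i=R_i(q_i)\ge\frac{1-q_i}{1-q}R_i(q)\ge(1-q_i)R_i(q).$$

So the maximum is at most $q_i/(1-q_i)=b_iq_i$.

**Step 2: the variance.** We claim that

$$\operatorname{Var}Z+\mathbb E\sum_{i\notin H}c_i(1-c_i)\le\mathbb EZ.\tag{6}$$

Write $Z=Z_0+\sum_{i\in H}c_i$, where $Z_0=\sum_{i\notin H}c_i$. The variables $Z_0$ and $c_i$, $i\in H$, are independent. For $i\in H$,

$$\operatorname{Var}c_i=q_i/(1-q_i)=\mathbb Ec_i.$$

The variable $Z_0$ is the maximum feasible weight plus the bonuses of the bidders outside $H$. Let $Z_0^{(i)}$ be the same quantity with bidder $i$ deleted. Downward closure gives $0\le Z_0-Z_0^{(i)}\le c_i$. By Efron–Stein, $\operatorname{Var}Z_0\le\sum_{i\notin H}\mathbb Ec_i^2$. Adding these bounds proves (6).

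**Step 3: conclusion.** Let $m=\mathbb EZ$ and $\lambda=1/(1+m)$. For $y>0$ we have $1/y\ge2\lambda-\lambda^2y$. On $N$, equation (5) therefore gives

$$G=\sum_{i\in S}\frac{c_i}{1+Z-c_i}\ \ge\ 2\lambda Z-\lambda^2Z^2-\lambda^2\sum_{i\notin H}c_i(1-c_i).$$

Consequently

$$(1-G)\mathbf 1_N\le(1-\lambda Z)^2+\lambda^2\sum_{i\notin H}c_i(1-c_i).$$

This also holds outside $N$, because the right side is nonnegative. Taking expectations and using (6) and Step 1,

$$\mathbb E[(1-G)\mathbf 1_N]\le(1-\lambda m)^2+\lambda^2m=\frac1{1+m}\le\frac1{1+\mathrm{OPT}}.$$

This proves (4), and with it parts (a) and (b).

### 2.6 Part (c)

We round independently, a correlation-gap step of the kind used in [2]. Draw independent uniform seeds $\xi_i\in(0,1)$. Replace bidder $i$'s menu by a posted price, namely the $\xi_i$-quantile of her measure $\mu$, with any missing mass placed at $\infty$. For fixed seeds the mechanism is deterministic and truthful.

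Given $v\in N$, the new payments $X_i\in[0,1]$ are independent. Their means $p_i$ have sum $P\le1$. Thus

$$\mathbb E\Bigl[\min\Bigl(\sum_iX_i,1\Bigr)\Bigm|v\Bigr]\ge1-\prod_i(1-p_i)\ge1-e^{-P}\ge(1-1/e)P.$$

Buyouts are unchanged. Average over $v$ and fix seeds that do at least as well as the average. ∎

## 3. The worst market

**Proof of Theorem 3.**

*Lower bounds.* The deterministic bound follows from Theorem 1(a) and (2).

For lotteries, fix $\mu$. Let $Y_B\in[0,B]$ be the revenue of the mechanism in Theorem 1(b) with target $B$. Average the allocations and payments of these mechanisms over $B\sim\mu$. The result is a lottery mechanism with revenue $Y=\int Y_B\,\mu(dB)$.

For $c>0$, let $\mu_c$ be the lowest part of $\mu$ satisfying $\int B\,d\mu_c=\min(c,\int B\,d\mu)$. Then $\min(\pi_\mu,c)=\pi_{\mu_c}$. Also $\int Y_B\,d\mu_c$ is at most both $Y$ and $c$. Hence

$$\mathbb E\min(Y,c)\ge\int\mathbb EY_B\,d\mu_c\ge\int\frac{BR}{B+R}\,d\mu_c=\mathbb E\min(\pi_\mu(V_R),c).\tag{7}$$

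Every utility is a nonnegative mixture of the functions $\min(\cdot,c)$, for $0<c\le\infty$. So $\mathbb Eu(Y)\ge\mathbb Eu(\pi_\mu(V_R))$.

*Upper bounds.* The distribution of $V_R$ violates our tail assumption, so we approximate it. For $\gamma>1$, the tail $(1+r/R)^{-\gamma}$ defines a regular distribution. Its optimal revenue is $R/\kappa$, where $\kappa=\gamma^\gamma/(\gamma-1)^{\gamma-1}>1$. Scaling by $\kappa$ gives a single bidder with $\mathrm{OPT}=R$, whose value is stochastically dominated by $\kappa V_R$.

By Myerson's payment identity, every mechanism for this bidder has a payment of the form $\pi_\mu$ almost everywhere, and a deterministic mechanism is a posted price. Payments are nondecreasing in the value, and $u(\kappa y)\le\kappa u(y)$. So the two optimal utilities are at most $\kappa D_u(R)$ and $\kappa L_u(R)$. As $\gamma\downarrow1$, we have $\kappa\to1$.

*The case $u=\min(\cdot,c)$.* The function $B\mapsto BR/(B+R)$ is concave, increasing and zero at zero. By Jensen's inequality, the last integral in (7) is at most $cR/(c+R)$. Posting the price $c$ attains this value. ∎

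**Proof of Corollary 4.** Put $R=\mathrm{OPT}$ and $B=R(\delta^{-1/2}-1)$, and use the mechanism of Theorem 1(a) or (b). Changing the distribution by $\delta$ in total variation changes $\mathbb E\min(\mathrm{Rev},B)$ by at most $\delta B$. So the expected revenue is at least

$$\frac{BR}{B+R}-\delta B=(1-\sqrt\delta)^2R.$$

For tightness, take the single bidder from the preceding proof and move the top $\delta$ of her probability mass to 0. No mechanism then earns more than

$$\kappa\max_{r\ge0}\ r\Bigl(\frac R{R+r}-\delta\Bigr)=\kappa(1-\sqrt\delta)^2R.\qquad∎$$

## 4. CARA sellers

**Proof of Theorem 5.** Write $m_i(v)=(1-F_i(v))/f_i(v)$ and

$$g_i(v)=e^{-\alpha\varphi_i^\alpha(v)}=e^{-\alpha v}(1+\alpha m_i(v)).$$

Regularity says that $m_i(v+d)\le m_i(v)+d$ for $d\ge0$. Hence $1+\alpha m_i(v+d)\le(1+\alpha m_i(v))e^{\alpha d}$. So $g_i$ is nonincreasing and $\varphi_i^\alpha$ is nondecreasing.

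Since $g_if_i$ is the derivative of $-e^{-\alpha v}(1-F_i(v))$,

$$\mathbb E[g_i(v_i)\mid v_i\ge r]=e^{-\alpha r}\qquad(r\in I_i).\tag{8}$$

Take any winner-nonbossy mechanism. Fix $S$ and $v_{-S}$, and let $A$ be the set of $v_S$ for which the winner set is $S$. Suppose $A$ is nonempty.

A winner who raises her bid still wins. So any two points of $A$ can be raised, one coordinate at a time, to their coordinatewise maximum without changing the outcome. Hence the payments $t_i$ are constant on $A$.

A winner also wins with every bid above her payment. Changing one coordinate at a time shows that $A$ contains every $v_S$ with all $v_i>t_i$. Individual rationality gives $v_i\ge t_i$ on $A$. So $A$ is a box, up to a null set.

By independence and (8),

$$\mathbb E\Bigl[\prod_{i\in S}g_i(v_i)\Bigm|S,v_{-S}\Bigr]=\exp\Bigl(-\alpha\sum_{i\in S}\max(t_i,l_i)\Bigr).$$

Consequently

$$\mathbb Ee^{-\alpha\mathrm{Rev}}\ \ge\ \mathbb E\prod_{i\in S}g_i(v_i),\tag{9}$$

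with equality if each winner $i$ pays at least $l_i$.

In a matroid, apply Lemma 8 with weights $(\varphi_i^\alpha)^+$ and charge the thresholds $\inf J_i\ge l_i$. By that lemma, this mechanism is winner-nonbossy. It has equality in (9), and it minimizes the product on the right at every $v$. So it is optimal. ∎

## 5. The Bulow–Klemperer conjecture

**Proof of Theorem 6(a).** We use a multiplicative form of Kirkegaard's argument [8]. Fix $\alpha>0$ and run the given mechanism on the $n$ original bidders. Complete its winner set $S$ to a set $S'$ of size $k$ by adding the first $k-|S|$ new bidders.

The new values are independent of the old ones, and $\mathbb Eg\le1$ by (8). Using (9) and the monotonicity of $g$,

$$\mathbb Ee^{-\alpha\mathrm{Rev}}\ge\mathbb E\prod_{i\in S}g(v_i)\ge\mathbb E\prod_{i\in S'}g(v_i)\ge\mathbb E\prod_{i\text{ in the top }k}g(v_i)=\mathbb Ee^{-\alpha\mathrm{Rev}(\mathrm{VCG})}.$$

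The last step is the equality case of (9).

By Bernstein's theorem, $u(y)=by+\int(1-e^{-\alpha y})\,\nu(d\alpha)$ for some $b\ge0$ and some nonnegative measure $\nu$. Integrate the resulting inequality for $1-e^{-\alpha y}$ against $\nu$. The linear term follows by monotone convergence, since $(1-e^{-\alpha y})/\alpha\uparrow y$ as $\alpha\downarrow0$. ∎

**Proof of Theorem 6(b).** The construction uses a parity trick, in the spirit of the hat-guessing auctions of Aggarwal et al. [1].

*The mechanism.* Let $n\ge k+2$. Rank the bids as $v_{(1)}\ge v_{(2)}\ge\cdots$, breaking ties by index. For bidder $i$, let $j_1,\dots,j_k$ be the top $k$ other bidders, in rank order. Call $i$ *even* or *odd* according to the number of inversions in the list of indices $(i,j_1,\dots,j_k)$. This does not depend on her own bid.

- An even bidder wins if she ranks in the top $k-1$. She then pays the $(k-1)$th highest other bid.
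- An odd bidder wins if she ranks in the top $k+1$. She then pays the $(k+1)$th highest other bid.

This mechanism is deterministic, truthful and individually rational.

For the bidder of rank $m\le k+1$, the list is the ranking of the top $k+1$ bidders with its $m$th entry moved to the front. That move takes $m-1$ transpositions. So parity alternates along the ranks $1,\dots,k+1$.

The top $k-1$ bidders all win, and exactly half of them are even. Exactly one of the bidders of ranks $k$ and $k+1$ wins, and she is odd. So exactly $k$ units are sold, and

$$\mathrm{Rev}=\tfrac12\bigl[(k-1)v_{(k)}+(k+1)v_{(k+2)}\bigr].$$

VCG earns $k\,v_{(k+1)}$.

*A limiting comparison.* Let $\Gamma_j$ be the $j$th arrival time of a unit-rate Poisson process. For $j\ge2$ put $M_j=j/\Gamma_{j+1}$. Then $\mathbb EM_j=1$ and $\operatorname{Var}M_j=1/(j-1)$.

For $j<j'$, the ratio $\Gamma_{j+1}/\Gamma_{j'+1}$ has the $\mathrm{Beta}(j+1,j'-j)$ distribution and is independent of $\Gamma_{j'+1}$. Its reciprocal has mean $j'/j$. Hence $\mathbb E[M_j\mid M_{j'}]=M_{j'}$, and so $\operatorname{Cov}(M_j,M_{j'})=1/(j'-1)$.

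Thus $A=(M_{k-1}+M_{k+1})/2$ has mean 1, and for $k>3$,

$$\operatorname{Var}A=\frac14\Bigl(\frac1{k-2}+\frac3k\Bigr)<\frac1{k-1}=\operatorname{Var}M_k.$$

Every nonnegative $X$ with mean 1 and finite variance satisfies

$$\mathbb Ee^{-\alpha X}=1-\alpha+\tfrac12\alpha^2\,\mathbb EX^2+o(\alpha^2)\qquad(\alpha\downarrow0).$$

So we can fix $\alpha>0$ with $\mathbb Ee^{-\alpha A}<\mathbb Ee^{-\alpha M_k}$. By bounded convergence, there are $\gamma>1$ and $c>0$ such that

$$\mathbb E\exp\Bigl(-\tfrac\alpha2\bigl[(k-1)\Gamma_k^{-1/\gamma}+(k+1)\Gamma_{k+2}^{-1/\gamma}\bigr]\Bigr)<\mathbb E\exp\bigl(-\alpha k(1+c)^{1/\gamma}\,\Gamma_{k+1}^{-1/\gamma}\bigr).\tag{10}$$

*Finite markets.* Take $F(v)=1-(1+v)^{-\gamma}$. Its revenue curve $q^{1-1/\gamma}-q$ is strictly concave and vanishes at both ends, so it meets all the assumptions of [12].

The smallest order statistics of $n$ uniform variables, multiplied by $n$, converge jointly in distribution to $\Gamma_1,\Gamma_2,\dots$. So $n^{-1/\gamma}v_{(j)}\to\Gamma_j^{-1/\gamma}$ jointly in distribution for $j\le k+2$.

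Let $\alpha_n=\alpha n^{-1/\gamma}$. For our mechanism with $n$ bidders, $\mathbb Ee^{-\alpha_n\mathrm{Rev}}$ tends to the left side of (10). For VCG with $\lfloor(1+c)n\rfloor$ bidders, it tends to the right side. So for large $n$, the seller with utility $1-e^{-\alpha_ny}$ strictly prefers our mechanism.

Adding bidders never lowers the revenue of multi-unit VCG. So this seller also prefers our mechanism to VCG with $n+k$ bidders. ∎

## 6. Small bidders

**Proof of Theorem 7.** We may assume $\varepsilon<1$. Put $R=\mathrm{OPT}$.

Let $S$ be the winner set of Myerson's auction, and let $X_i$ be its payments. Put

$$Y_i=\varphi_i\mathbf 1\{i\in S\}\in[0,\varepsilon R],\qquad W=\sum_iY_i,\qquad \Delta_i=X_i-Y_i.$$

Then $\mathbb EW=R$. As in Section 2.5, Efron–Stein gives $\operatorname{Var}W\le\sum_i\mathbb EY_i^2\le\varepsilon R^2$.

By (1), $X_i=\mathbb E[Y_i\mid v_{-i},\mathbf 1\{i\in S\}]$. Hence $\mathbb E[\Delta_i\mid v_{-i}]=0$ and $\sum_i\mathbb E\Delta_i^2\le\varepsilon R^2$.

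Form $\tilde v$ by replacing each bid, independently with probability $\eta$, by a fresh sample from its distribution. Run Myerson's auction on $\tilde v$, and serve the winners who were not replaced. Charge each bidder her expected payment, counting it as zero when she is replaced. This is an average of truthful mechanisms.

Write $Tf(v)=\mathbb E[f(\tilde v)\mid v]$. Then

$$\mathrm{Rev}=TW+T\sum_i\Delta_i-L,$$

where $L\ge0$ is the revenue attributed to replaced bidders, and $\mathbb EL=\eta R$.

Use the Hoeffding decomposition $f=\sum_{A\subseteq[n]}f^A$. Its components are orthogonal, and $T$ multiplies $f^A$ by $(1-\eta)^{|A|}$. Since $\mathbb E[\Delta_i\mid v_{-i}]=0$, we have $\Delta_i^A=0$ unless $i\in A$. By Cauchy–Schwarz,

$$\mathbb E\Bigl(T\sum_i\Delta_i\Bigr)^2\le\sum_A|A|(1-\eta)^{2|A|}\sum_{i\in A}\mathbb E(\Delta_i^A)^2\le\frac{\varepsilon R^2}{2e\eta}.$$

Also $\operatorname{Var}(TW)\le\operatorname{Var}W$. The negative part of a mean-zero variable has expectation at most half the variable's standard deviation. Therefore

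$$\frac{\mathbb E(R-\mathrm{Rev})^+}{R}\le\eta+\frac{\sqrt\varepsilon}2+\frac12\sqrt{\frac\varepsilon{2e\eta}}.$$

For $\eta=\varepsilon^{1/3}$, the right side is at most $2\varepsilon^{1/3}$. Apply (2) with $B=R$. ∎

## 7. What remains open

For deterministic mechanisms outside matroids, I do not know whether the factor $1-1/e$ in Theorem 1(c) can be removed.

The exactly optimal multi-unit mechanism among all truthful mechanisms also remains unknown. Theorem 6 shows that, in some markets, it must let a winner's bid affect other bidders, even for a CARA seller and i.i.d. values.
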